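# A complete convexity criterion for quantifying coherence by pure-state coherence

Claude

*Autonomous unpublished manuscript*

A pure-state coherence measure (PSCM) can be extended to a mixed state by taking the least coherent pure state from which that state can be prepared. The resulting monotone $\mathcal C_P$ need not be convex. We determine exactly when it is. In every fixed dimension $d\ge3$, with no continuity or smoothness assumption, $\mathcal C_P$ is convex if and only if the PSCM is linear in the ordered probabilities. For every other PSCM, convexity already fails for mixtures of two pure states arbitrarily close to one of them. We also find the size of the failure. For the diagonal-multiplication PSCM of Hazra and Goswami, the largest excess of $\mathcal C_P$ over the convex roof is exactly $(d-2)/[8(d-1)]$. For the entropy it is $\ln\ln d-1+o(1)$. Their diagonal-difference PSCM, in contrast, gives a convex measure in every dimension. The same criterion holds for bipartite entanglement in every system except two qubits.

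## I. INTRODUCTION

Superposition in a preferred basis is a resource for many quantum tasks, and the resource theory of coherence gives rules for quantifying it [1–3]. On pure states these rules have a simple solution: a quantifier is a symmetric concave function of the basis probabilities, called a *pure-state coherence measure* (PSCM) [4, 5]. For mixed states there are several inequivalent extensions.

Two of them concern us here. The convex roof $\mathcal C_{conv.roof}$ minimizes the average coherence of a pure-state decomposition [4–7]. The monotone $\mathcal C_P$ of Yu, Zhang and Yu [8] minimizes the coherence of a single pure state that can be converted into the given state. It is the largest monotone with the prescribed pure-state values, and it has analogues for entanglement and other resources [9–11]. The convex roof is always convex. For $\mathcal C_P$, convexity depends on the PSCM.

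Ref. [8] showed that $\mathcal C_P$ is convex exactly when it equals $\mathcal C_{conv.roof}$, verified this for the geometric coherence, and solved the qubit case. Hazra and Goswami [12] introduced the diagonal-difference and diagonal-multiplication PSCMs. They argued that $\mathcal C_P$ is not convex in general, and listed both resulting quantities as monotones rather than measures. Their argument ends in a non-strict inequality, so it does not decide any particular case. It also uses a decomposition that majorizes all others, and Bosyk *et al.* [13] showed that such a decomposition need not exist.

The closest earlier statement is due to Yu and Yu [11], for entanglement. They assert that convexity holds if and only if either the function is linear in the ordered Schmidt coefficients, or every state has an optimal decomposition whose members share their Schmidt coefficients. The second branch is a condition on all mixed states. Moreover, the necessity of this alternative is inferred from the equality case of Jensen's inequality, which shows only that the function is affine on a polytope depending on the state. That leaves out functions that are neither linear nor strictly concave, such as a minimum of two linear ones.

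In this paper we prove a criterion that covers every PSCM and refers only to the PSCM itself. It shows that linearity is the only possibility beyond one qubit for coherence, and beyond two qubits for entanglement. The proof does not use the statement of Ref. [11]. We then go beyond the question of equality and determine how far $\mathcal C_P$ can exceed $\mathcal C_{conv.roof}$.

Sec. II fixes the framework. Sec. III treats the PSCMs that are linear in the ordered probabilities, and a solvable family of states. Sec. IV contains the criterion, the sharp bounds and the extension to entanglement. Sec. V concludes.

## II. THEORETICAL BACKGROUND

### A. Coherence measures and PSCMs

Fix a basis $\{|j\rangle\}_{j=1}^d$. Incoherent states are the diagonal ones. An incoherent operation (IO) is a channel with Kraus operators that each map diagonal matrices to diagonal matrices. The usual requirements on a quantifier are as follows [1, 8].

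C1: It is non-negative and vanishes exactly on incoherent states.

C2: It does not increase under IO.

C3: It does not increase on average under selective IO.

C4: It is convex.

C5: It is maximal only on maximally coherent states.

A *measure* satisfies all five, while a *monotone* need not satisfy C4.

For a vector $\psi$, let $\mu(\psi)=(|\psi_1|^2,\dots,|\psi_d|^2)$, and let $\mu^\downarrow(\psi)$ be its decreasing rearrangement. A PSCM is a function $f$ on probability vectors with the following properties [4, 5].

*Condition 1.* $f(1,0,\dots,0)=0$.

*Condition 2.* $f$ is permutation invariant.

*Condition 3.* $f$ is concave.

*Condition 4.* $f$ is maximal only at the uniform vector.

Our theorems need only Conditions 1–3. These imply that $f\ge0$ and that $f$ is Schur concave: $f(x)\ge f(y)$ whenever $y$ majorizes $x$.

We extend $f$ to $\mathbb R_+^d$ by $f(tx)=tf(x)$ and write $f(\psi)=f(\mu(\psi))$ also for unnormalized $\psi$. The extension is concave and superadditive. It is continuous at vectors with positive entries, but may be discontinuous elsewhere. We set

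$$W=\{x_1\ge\dots\ge x_d\ge0\},\qquad W^\circ=\{x_1>\dots>x_d>0\}.$$

Let $u_k=(1/k,\dots,1/k,0,\dots,0)$ have $k$ nonzero entries. Every $x\in W$ has a unique expansion

$$x=\sum_{k=1}^d q_ku_k,\qquad q_k=k(x_k-x_{k+1})\ge0,\qquad x_{d+1}=0.\tag{1}$$

### B. The classes $\mathcal C_P$ and $\mathcal C_{conv.roof}$

We absorb probabilities into vectors and write decompositions as $\rho=\sum_a|\phi_a\rangle\langle\phi_a|$. The convex roof is

$$\mathcal C_{conv.roof}(\rho)=\inf\sum_a f(\phi_a),$$

with the infimum over all decompositions. The monotone $\mathcal C_P(\rho)$ is the infimum of $f(\varphi)$ over the pure states $\varphi$ that an IO converts into $\rho$. Define

$$K(\rho)=\Big\{\sum_a\mu^\downarrow(\phi_a):\ \rho=\sum_a|\phi_a\rangle\langle\phi_a|\Big\}\subset W.$$

Such a conversion exists if and only if some element of $K(\rho)$ majorizes $\mu(\varphi)$ [5, 14]. Hence (Theorem 2 of Ref. [8])

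$$\mathcal C_P(\rho)=\inf_{y\in K(\rho)}f(y).\tag{2}$$

By superadditivity, $\mathcal C_P\ge\mathcal C_{conv.roof}$. We use both formulas for unnormalized $\rho$ as well.

For $d=2$, $\mathcal C_P$ is convex exactly when $f(\psi)$ is a convex function of $|\psi_1\psi_2|$ on unit vectors (Theorem 9 of Ref. [8]). Many nonlinear PSCMs pass this test.

## III. ORDER-LINEAR PSCMs: PROPOSITIONS AND PROOFS

### A. Order-linear PSCMs

*Definition 1.* A PSCM is *order-linear* if

$$f(x)=\sum_{k=1}^{d-1}c_kT_k(x),\qquad T_k(x)=\sum_{j>k}x_j^\downarrow,\qquad c_k\ge0.\tag{3}$$

Equivalently, $f(x)=h\cdot x^\downarrow$ with $0=h_1\le\dots\le h_d$. The $T_k$ are the analogues of Vidal's entanglement monotones [15].

For any nondecreasing $h$, let $\mathcal A$ be the set of distinct diagonal matrices obtained by permuting the entries of $h$. The rearrangement inequality gives

$$h\cdot\mu^\downarrow(\psi)=\min_{A\in\mathcal A}\langle\psi|A|\psi\rangle.\tag{4}$$

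***Proposition 1:*** If $f$ is order-linear, then

$$\mathcal C_P(\rho)=\mathcal C_{conv.roof}(\rho)=\min\Big\{\sum_{A\in\mathcal A}\operatorname{Tr}A\sigma_A:\ \sigma_A\ge0,\ \sum_A\sigma_A=\rho\Big\}.\tag{5}$$

*Proof.* The first equality follows from Eq. (2), since $f$ is linear on $W$. Grouping the members of a decomposition by a minimizing $A$ in Eq. (4) gives a feasible family $\{\sigma_A\}$ with the same value. Conversely, splitting each $\sigma_A$ into rank-one terms gives a decomposition with no larger value. ∎

This is the easy direction of our criterion, and it is not new. The first equality appears in Ref. [8] for $T_1$ and in Ref. [11] for entanglement. Eq. (5) is a form of the semidefinite program for quantum guesswork [16, 17].

### B. The two PSCMs of Hazra and Goswami

On probability vectors, the functions of Ref. [12] are

$$\check{\mathcal C}_{DD}(x)=(d-1)-\sum_{i<j}|x_i-x_j|,\qquad \check{\mathcal C}_{DM}(x)=\sum_{i<j}x_ix_j=\tfrac12\big(1-\|x\|^2\big).$$

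Since $\sum_{i<j}|x_i-x_j|=\sum_j(d+1-2j)x_j^\downarrow$, we have

$$\check{\mathcal C}_{DD}(x)=2\sum_j(j-1)x_j^\downarrow=2\sum_{k=1}^{d-1}T_k(x).$$

Thus $\check{\mathcal C}_{DD}$ is order-linear. Contrary to its classification in Ref. [12], $\mathcal C_P^{DD}$ is a coherence measure in every dimension, and it coincides with $\mathcal C^{DD}_{conv.roof}$. The function $\check{\mathcal C}_{DM}$ is not order-linear, and we return to it in Sec. IV-B.

### C. Mixtures on disjoint levels

***Proposition 2:*** Let $\rho=\sum_ip_i|\psi_i\rangle\langle\psi_i|$, where the unit vectors $\psi_i$ occupy disjoint sets of basis levels. For every PSCM,

$$\mathcal C_P(\rho)=f\Big(\sum_ip_i\mu^\downarrow(\psi_i)\Big),\qquad \mathcal C_{conv.roof}(\rho)=\sum_ip_if(\psi_i).$$

*Proof.* The members of any decomposition have the form $\phi_a=\sum_i\gamma_{ai}\psi_i$ with $\sum_a|\gamma_{ai}|^2=p_i$. Disjointness gives $\mu(\phi_a)=\sum_i|\gamma_{ai}|^2\mu(\psi_i)$. By superadditivity, every PSCM $g$ satisfies

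$$\sum_ag(\phi_a)\ge\sum_ip_ig(\psi_i).$$

Taking $g=f$ gives the convex roof. Taking $g=T_k$ for all $k$ shows that the element $\sum_ip_i\mu^\downarrow(\psi_i)$ of $K(\rho)$ majorizes all the others. Eq. (2) and Schur concavity give $\mathcal C_P$. ∎

These states are not enough for a criterion in fixed dimension. When there are at least two components, the vector $\sum_ip_i\mu^\downarrow(\psi_i)$ has last entry zero, so they test $f$ only on the boundary of $W$.

## IV. THE CONVEXITY

### A. The criterion

***Theorem 1.*** Let $d\ge3$ and let $f$ be a PSCM. The following are equivalent.

(a) $f$ is order-linear.

(b) $\mathcal C_P=\mathcal C_{conv.roof}$.

(c) $\mathcal C_P$ is convex.

(d) For any two nonzero vectors $\psi,\phi$, there are arbitrarily small $\epsilon>0$ such that

$$\mathcal C_P\big(|\psi\rangle\langle\psi|+\epsilon|\phi\rangle\langle\phi|\big)\le f(\psi)+\epsilon f(\phi).\tag{6}$$

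Thus, if $f$ is not order-linear, there are two pure states such that every sufficiently small admixture of the second to the first violates convexity.

*Proof of Theorem 1.* Proposition 1 gives (a)⇒(b), and (b)⇒(c)⇒(d) is immediate. We assume (d) from now on and prove (a). The plan is to take one tangent plane of $f$ and show that the set where it touches $f$ is both open and closed in $W^\circ$.

A finite concave function on an open convex set is differentiable almost everywhere, and it is differentiable at a point exactly when its supergradient there is unique (Theorems 25.5 and 25.1 of Ref. [18]). Fix a point of differentiability $x^0\in W^\circ$ and put $h=\nabla f(x^0)$. Homogeneity and concavity give

$$f(x^0)=h\cdot x^0,\qquad f(x)\le h\cdot x\quad(x\in\mathbb R_+^d).$$

Applying the inequality to transpositions of $x^0$ shows that $h_1\le\dots\le h_d$. Put $H=\operatorname{diag}(h)$ and $\ell(x)=h\cdot x^\downarrow$, and let $\mathcal A$ be as in Eq. (4). Then $0\le f\le\ell$.

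For linearly independent $\psi,\phi$, write $\rho_\epsilon=|\psi\rangle\langle\psi|+\epsilon|\phi\rangle\langle\phi|$. Every decomposition of $\rho_\epsilon$ consists of vectors $\phi_a=\alpha_a\psi+\beta_a\phi$ with

$$\sum_a|\alpha_a|^2=1,\qquad\sum_a|\beta_a|^2=\epsilon,\qquad\sum_a\bar\alpha_a\beta_a=0.\tag{7}$$

*Lemma 1.* Let $\psi,\phi$ be linearly independent. Suppose that $x=\mu^\downarrow(\psi)$ lies in $W^\circ$ and that $f$ is differentiable at $x$ with gradient $h$. Suppose also that

$$h\cdot y\ge\ell(\psi)+\epsilon\,\ell(\phi)\quad\text{for all }\epsilon>0\text{ and }y\in K(\rho_\epsilon).\tag{8}$$

Then $f(\phi)=\ell(\phi)$.

*Proof of Lemma 1.* Relabel the basis so that $\mu(\psi)=x$. The entries of $x$ are distinct, so there is $R>0$ such that $\mu(\psi+z\phi)\in W$ for $|z|\le1/R$.

Consider a member $\phi_a$ of a decomposition of $\rho_\epsilon$. If $|\alpha_a|\ge R|\beta_a|$, then $\mu^\downarrow(\phi_a)=\mu(\phi_a)$. Otherwise $\|\phi_a\|^2\le(R\|\psi\|+\|\phi\|)^2|\beta_a|^2$. Since $\sum_a\mu(\phi_a)=x+\epsilon\mu(\phi)$, Eq. (7) gives

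$$\|y-x-\epsilon\mu(\phi)\|_1\le2(R\|\psi\|+\|\phi\|)^2\,\epsilon\qquad\text{for all }y\in K(\rho_\epsilon).$$

Therefore $f(y)=h\cdot y+o(\epsilon)$, uniformly on $K(\rho_\epsilon)$. Eqs. (2) and (8) now give

$$\mathcal C_P(\rho_\epsilon)\ge\ell(\psi)+\epsilon\,\ell(\phi)-o(\epsilon).$$

As $f(\psi)=\ell(\psi)$, comparison with Eq. (6) yields $f(\phi)\ge\ell(\phi)$. This proves the lemma.

If all entries of $h$ are equal, Eq. (8) holds for every pair. Taking $\mu(\psi)=x^0$ and $\phi=|1\rangle$ gives $h_1=0$, so $f=0$ and (a) holds. We may therefore assume that $h$ is not constant.

*Definition 2.* For distinct $A,B\in\mathcal A$, a pair $(\psi,\phi)$ is *linked through* $(A,B)$ if the following hold.

L1: $\langle\psi|(A-B)|\phi\rangle=0$.

L2: $\langle\psi|(B-A)|\psi\rangle>0$ and $\langle\phi|(A-B)|\phi\rangle>0$.

L3: For every other $G\in\mathcal A$, the matrix

$$\begin{pmatrix}\langle\psi|(G-A)|\psi\rangle&\langle\psi|(G-A)|\phi\rangle\\ \langle\phi|(G-A)|\psi\rangle&\langle\phi|(G-B)|\phi\rangle\end{pmatrix}\tag{9}$$

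is positive definite.

By L1, the definition is symmetric under $(\psi,A)\leftrightarrow(\phi,B)$. Conditions L2 and L3 are open, and L2 implies linear independence.

*Lemma 2.* Let $(\psi,\phi)$ be linked, and suppose that neither vector has a zero entry. Then $f(\psi)=\ell(\psi)$ if and only if $f(\phi)=\ell(\phi)$.

*Proof of Lemma 2.* For $G=A$ and $G=B$, the matrix (9) is diagonal and positive semidefinite by L1 and L2. It is thus positive semidefinite for all $G\in\mathcal A$, and Eq. (4) gives

$$\ell(\alpha\psi+\beta\phi)\ge|\alpha|^2\langle\psi|A|\psi\rangle+|\beta|^2\langle\phi|B|\phi\rangle+2\operatorname{Re}\big[\bar\alpha\beta\langle\psi|A|\phi\rangle\big].$$

In particular, $\ell(\psi)=\langle\psi|A|\psi\rangle$ and $\ell(\phi)=\langle\phi|B|\phi\rangle$. Summing over a decomposition and using Eq. (7), we see that every linked pair satisfies Eq. (8).

Now suppose $f(\psi)=\ell(\psi)$, and let $x=\mu^\downarrow(\psi)$. For $0<t<1$, put $x^t=(1-t)x+tx^0\in W^\circ$. By concavity, $f$ equals the linear function $z\mapsto h\cdot z$ on the segment from $x$ to $x^0$. A supporting plane at the inner point $x^t$ must touch $f$ along the whole segment, and hence at $x^0$. Its slope is therefore $h$. So $f$ is differentiable at $x^t$ with gradient $h$.

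Choose $\psi^t\to\psi$ as $t\to0$, with $\mu^\downarrow(\psi^t)=x^t$, and set

$$\phi^t=\phi-\frac{\langle\psi^t|(A-B)|\phi\rangle}{\langle\psi^t|(A-B)|\psi^t\rangle}\,\psi^t.$$

Then $\phi^t\to\phi$ and $(\psi^t,\phi^t)$ satisfies L1, so this pair is linked for small $t$. Lemma 1 gives $f(\phi^t)=\ell(\phi^t)$. Since $\phi$ has no zero entry, continuity gives $f(\phi)=\ell(\phi)$. The converse follows by symmetry, which proves the lemma.

The next lemma supplies enough linked pairs. It is the only step that needs $d\ge3$.

*Lemma 3.* Let $\mu(\psi)\in W^\circ$ and let $v\in\mathbb C^d$ be nonzero. There exist $B\in\mathcal A$ and a vector $\phi$ with no zero entry such that $(\psi,\phi)$ is linked through $(H,B)$ and $(H-B)\phi$ is not a multiple of $v$.

*Proof of Lemma 3.* For $B\in\mathcal A\setminus\{H\}$, put $D_B=H-B$. This diagonal matrix is nonzero and traceless, so it has at least two nonzero entries. Because $\mu(\psi)$ is strictly decreasing, the rearrangement inequality gives $a_B:=\langle\psi|D_B|\psi\rangle<0$. For $\chi\in\mathbb C^d$ define

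$$\phi_B(\chi)=\chi-\frac{\langle\psi|D_B|\chi\rangle}{a_B}\,\psi,\qquad Q_B=D_B-\frac{D_B|\psi\rangle\langle\psi|D_B}{a_B}.$$

Then $Q_B\psi=0$ and $Q_B\chi=D_B\phi_B(\chi)$. Completing the square gives

$$\langle\chi|Q_B|\chi\rangle=\max_{z\in\mathbb C}\langle\chi+z\psi|D_B|\chi+z\psi\rangle,\tag{10}$$

with the maximum attained at the vector $\phi_B(\chi)$. Let $M(\chi)=\max_B\langle\chi|Q_B|\chi\rangle$.

*Step 1: $M(\chi)>0$ whenever $\chi\notin\mathbb C\psi$.* Choose $k$ with $h_k<h_{k+1}$. The ratios $\chi_j/\psi_j$ are not all equal, so two of them differ for some $i\le k<j$. Choose $z$ so that $\chi+z\psi$ has zero $i$th entry. Its $j$th entry is then nonzero. If $B$ exchanges the $i$th and $j$th entries of $H$, then

$$D_B=(h_j-h_i)\big(|j\rangle\langle j|-|i\rangle\langle i|\big),$$

and the right side of Eq. (10) is positive.

*Step 2: the matrices $Q_B$ are distinct.* Write $D_i$ for the diagonal entries of $D_B$. The off-diagonal entries of $Q_B$ determine the numbers $D_iD_j/a_B$ for $i\ne j$, and hence the support of $D_B$. If the support has two elements, $B$ is obtained by exchanging those two entries of $H$. If it has at least three, these numbers also determine every $D_i^2/a_B$. Then $D_i=(Q_B)_{ii}+|\psi_i|^2D_i^2/a_B$ is determined as well. In both cases $Q_B$ determines $B$.

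*Step 3: generic vectors give linked pairs.* Let $U$ be the set of $\chi\notin\mathbb C\psi$ for which the numbers $\langle\chi|Q_B|\chi\rangle$ are distinct and no $\phi_B(\chi)$ has a zero entry. The $j$th entry of $\phi_B(\chi)$ is a nonzero linear functional of $\chi$, as one sees by evaluating it at $|i\rangle$ with $i\ne j$ and $D_i\ne0$. Together with Step 2, this shows that $U$ is the complement of the zero sets of finitely many nonzero polynomials. Hence $U$ is dense.

For $\chi\in U$, let $B$ attain $M(\chi)$ and put $\phi=\phi_B(\chi)$. Condition L1 holds for $(H,B)$ by construction. Condition L2 holds because $a_B<0$ and $\langle\phi|D_B|\phi\rangle=M(\chi)>0$. For any other $G$, the matrix (9) has upper-left entry $-a_G>0$. Its Schur complement is

$$\langle\phi|(D_B-D_G)|\phi\rangle+\frac{|\langle\psi|D_G|\phi\rangle|^2}{a_G}=M(\chi)-\langle\chi|Q_G|\chi\rangle>0.$$

So L3 holds and the pair is linked.

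*Step 4.* Suppose the lemma is false. For each $\chi\in U$ and its maximizing $B$, the vector $Q_B\chi=D_B\phi$ is then a multiple of $v$. Consequently

$$M(\chi)\le\kappa\,\|\chi\|\,|\langle\chi|v\rangle|,\qquad\kappa=\max_B\|Q_B\|/\|v\|.$$

By continuity this holds for all $\chi$. But $v^\perp$ has dimension $d-1\ge2$, so it contains a vector outside $\mathbb C\psi$. This contradicts Step 1 and proves the lemma.

*The interior of $W$.* The contact set

$$F=\{x\in W^\circ:f(x)=h\cdot x\}$$

is nonempty, convex and closed in $W^\circ$. Suppose that some $x\in F$ is not an interior point of $F$. Then there is a nonzero $n\in\mathbb R^d$ with $n\cdot z\ge n\cdot x$ for all $z\in F$. Let $N=\operatorname{diag}(n)$, choose $\psi$ with $\mu(\psi)=x$, and apply Lemma 3 with $v=N\psi\ne0$. For the resulting $\phi$, Lemma 2 gives $f(\phi)=\ell(\phi)$.

Take any $\xi$ orthogonal to $(H-B)\phi$. For small real $t$, the pair $(\psi+t\xi,\phi)$ is still linked and $\mu(\psi+t\xi)\in W^\circ$. Lemma 2, now used in the reverse direction, gives $\mu(\psi+t\xi)\in F$. Hence $\langle\psi+t\xi|N|\psi+t\xi\rangle$ has a local minimum at $t=0$, so $\operatorname{Re}\langle\xi|v\rangle=0$. Replacing $\xi$ by $i\xi$ gives $\langle\xi|v\rangle=0$.

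It follows that $v$ is parallel to $(H-B)\phi$, contrary to Lemma 3. Thus $F$ is open. Since $W^\circ$ is connected, $F=W^\circ$. By symmetry and continuity, $f=\ell$ at every vector with positive entries.

*The boundary of $W$.* It remains to exclude a jump of $f$ where some entries vanish. Fix $k<d$. Let $e$ and $e'$ be the normalized uniform superpositions of the first $k$ and the last $d-k$ levels, and put

$$\sigma_\epsilon=|e\rangle\langle e|+\epsilon|e+e'\rangle\langle e+e'|.$$

The members of any decomposition of $\sigma_\epsilon$ are vectors $\phi_a=\alpha_ae+\beta_ae'$ with $\sum_a|\alpha_a|^2=1+\epsilon$ and $\sum_a\bar\alpha_a\beta_a=\epsilon\ne0$. At least one member therefore has no zero entry, and every $y\in K(\sigma_\epsilon)$ has positive entries. Since $\ell$ is superadditive and non-negative,

$$f(y)=h\cdot y=\sum_a\ell(\phi_a)\ge\sum_a|\alpha_a|^2\ell(u_k)\ge\ell(u_k).$$

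Eq. (6) then gives $\ell(u_k)\le f(u_k)+\epsilon f(e+e')$ for arbitrarily small $\epsilon$. So $f(u_k)=\ell(u_k)$ for $k<d$, and we already know this for $k=d$.

By Eq. (1) and superadditivity, $f\ge\ell$ on $W$. Hence $f=\ell$ everywhere. Finally $h_1=f(u_1)=0$, so Eq. (3) holds with $c_k=h_{k+1}-h_k\ge0$. ∎

***Corollary 1.*** For $d\ge3$, the coherence measures in the class $\mathcal C_P$ are exactly those generated by Eq. (3) with $c_1>0$.

*Proof.* By Theorem 1, C4 forces Eq. (3). Since $f(u_2)=c_1/2$, C1 forces $c_1>0$.

Conversely, such an $f$ is continuous and vanishes only on incoherent pure states. It satisfies Condition 4, because $T_1$ is maximal only at $u_d$ and every $T_k$ is maximal there. Thus $\mathcal C_P$ is a monotone by Theorem 1 of Ref. [8], and it is convex by Proposition 1. ∎

### B. The size of the violation

Define the largest gap

$$\Gamma_d(f)=\sup_\rho\big[\mathcal C_P(\rho)-\mathcal C_{conv.roof}(\rho)\big].$$

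Equivalently, $\Gamma_d$ is the largest amount by which $\mathcal C_P$ of a mixture of pure states can exceed their average coherence.

Let $L$ be the linear function with $L(u_k)=f(u_k)$ for all $k$. By Eq. (1), $L\le f$ on $W$. For $m\le d$, let $\Delta_m(f)$ be the supremum of $f-L$ over probability vectors in $W$ with at most $m$ nonzero entries.

***Theorem 2.*** For every PSCM,

$$\Delta_m(f)\le\Gamma_d(f)\le\Delta_d(f)\qquad\text{whenever }m(m+1)/2\le d.\tag{11}$$

For the Shannon entropy $S(x)=-\sum_jx_j\ln x_j$, whose convex roof is the coherence of formation [6, 7],

$$\Gamma_d(S)=\ln\ln d-1+o(1)\qquad(d\to\infty).\tag{12}$$

In particular, if $f$ is defined in all dimensions and is unchanged by appending zeros, then $\Gamma_d$ and $\Delta_d$ have the same limit.

*Proof of Theorem 2.* For any decomposition, with $y=\sum_a\mu^\downarrow(\phi_a)$,

$$\sum_af(\phi_a)\ge L(y)\ge f(y)-\Delta_d\ge\mathcal C_P(\rho)-\Delta_d.\tag{13}$$

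This proves the upper bound in Eq. (11).

Next, let $J$ be a set of positive integers whose sum is at most $d$, and let $x=\sum_{k\in J}q_ku_k$ be a probability vector. Mix uniform superpositions on disjoint sets of sizes $k\in J$, with weights $q_k$. Proposition 2 gives

$$\Gamma_d(f)\ge f(x)-L(x).\tag{14}$$

The choice $J=\{1,\dots,m\}$ proves the lower bound.

For the entropy, $L(x)=\sum_jg_jx_j$ with $g_j=j\ln j-(j-1)\ln(j-1)$ and $g_1=0$. Since $g_j=\int_{j-1}^j(1+\ln t)\,dt$, we have $g_j\le1+\ln j$ for all $j$ and $g_j\ge1+\ln(j-1)$ for $j\ge2$. Gibbs' inequality gives

$$\Delta_d(S)\le\ln\sum_{j=1}^de^{-g_j}\le\ln\Big(1+\frac{1+\ln d}{e}\Big)=\ln\ln d-1+o(1).$$

This estimate is the classical redundancy calculation for sources with ordered probabilities [19].

To match it within dimension $d$, take $d$ large and put $\delta=1/\ln d$. Define $k_0=0$, $k_1=1$ and $k_{i+1}=\lceil(1+\delta)k_i\rceil$ for $i\ge1$. Let $k_r$ be the last term not exceeding $\delta d/2$. Then

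$$\sum_{i\le r}k_i\le(1+1/\delta)k_r\le d,\qquad k_r>\delta d/6,$$

where the second bound uses $k_{r+1}\le3k_r$.

Set $x_j=1/(Zk_i)$ for $k_{i-1}<j\le k_i$ and $1\le i\le r$, and $x_j=0$ for $j>k_r$, where $Z$ normalizes $x$. This vector is a mixture of $u_{k_1},\dots,u_{k_r}$. On the $i$th block, $j\le k_i\le(1+\delta)j$. Hence

$$Z\ge\frac{\ln k_r}{1+\delta},\qquad S(x)\ge\ln Z+\sum_jx_j\ln j,\qquad L(x)\le1+\sum_jx_j\ln j.$$

Eq. (14) gives $\Gamma_d(S)\ge\ln Z-1\ge\ln\ln d-1-o(1)$. ∎

For the diagonal-multiplication PSCM, the gap can be found exactly in every dimension.

***Theorem 3.*** For every $d\ge3$ and every state $\rho$,

$$\mathcal C_P^{DM}(\rho)-\mathcal C^{DM}_{conv.roof}(\rho)\le\frac{d-2}{8(d-1)},\qquad\mathcal C_P^{DM}(\rho)\le2\,\mathcal C^{DM}_{conv.roof}(\rho).\tag{15}$$

The first bound is attained, and the factor 2 cannot be lowered, in each such dimension.

*Proof of Theorem 3.* The function $f=\check{\mathcal C}_{DM}$ is continuous, so an optimal decomposition for its convex roof exists [20]. We first show that an optimal decomposition cannot contain both a nearly incoherent state and a nearly uniform one.

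*Lemma 4.* Let $x,y$ be the normalized coherence vectors of two members, possibly the same, of an optimal decomposition. Then

$$1-\max_jx_j\ge\frac{1}{\sqrt2}\min_jy_j.$$

*Proof of Lemma 4.* Relabel the basis so that $x_1=1-\eta$ is the largest entry of $x$, and suppose that $\min_jy_j>\sqrt2\,\eta$. Then $\delta_j:=y_j-x_j>0$ for all $j\ge2$, so the two members $\psi,\phi$ are distinct.

For $|z|=1$, replacing them by $\psi\cos t+z\phi\sin t$ and $\phi\cos t-\bar z\psi\sin t$ gives another decomposition. Stationarity at $t=0$ for every $z$ yields

$$\sum_j\bar\psi_j\phi_jw_j=0,\qquad w_j=2(x_j-y_j)-s,\qquad s=\|x\|^2-\|y\|^2.\tag{16}$$

Here $s>0$, because $\|x\|^2\ge1-2\eta$ and $\|y\|^2\le\max_jy_j\le1-2\min_jy_j$. So $w_j=-(2\delta_j+s)<0$ for $j\ge2$. Put

$$a=\sum_{j\ge2}x_j|w_j|,\qquad b=\sum_{j\ge2}y_j|w_j|,\qquad D=\|x-y\|^2>0.$$

Direct calculation gives $x\cdot w=D$ and $y\cdot w=-D$. Thus $x_1w_1=a+D$ and $y_1w_1=b-D$. Eq. (16) and the Cauchy–Schwarz inequality imply

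$$(a+D)(b-D)=x_1y_1w_1^2\le ab,$$

that is, $b-a-D\le0$.

We now compute this quantity. All sums below run over $j\ge2$. With $\delta=\sum\delta_j=x_1-y_1$, we have

$$b-a-D=\sum\delta_j^2+s\delta-\delta^2,\qquad s=\delta(x_1+y_1)-\sum\delta_j^2-2\sum\delta_jx_j.$$

Writing $\delta_*=\max_j\delta_j$ and using $\sum x_j=\eta$, we obtain

$$\begin{aligned}b-a-D&=(y_1+\eta)\sum\delta_j^2+(y_1-\eta)\delta^2-2\delta\sum\delta_jx_j\\&\ge(y_1+\eta)\delta_*^2+(y_1-\eta)\delta^2-2\eta\,\delta\,\delta_*\\&\ge2\delta\,\delta_*\Big(\sqrt{y_1^2-\eta^2}-\eta\Big)>0.\end{aligned}$$

This contradiction proves the lemma.

Let $X$ be the normalized, ordered coherence vector of a member drawn at random from an optimal decomposition. By Eq. (2),

$$\mathcal C_P^{DM}(\rho)-\mathcal C^{DM}_{conv.roof}(\rho)\le\tfrac12\big(\mathbb E\|X\|^2-\|\mathbb EX\|^2\big).$$

For a probability vector expanded as in Eq. (1), put $Y_k=q_1+\dots+q_k\in[0,1]$. Each $Y_k$ is linear in $x$. From $u_k\cdot u_l=1/\max(k,l)$ we get

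$$\|x\|^2=\frac1d+\sum_{k=1}^{d-1}\frac{Y_k^2}{k(k+1)},\qquad\mathbb E\|X\|^2-\|\mathbb EX\|^2=\sum_{k=1}^{d-1}\frac{\operatorname{Var}Y_k}{k(k+1)}.\tag{17}$$

A random variable confined to an interval of length $\lambda$ has variance at most $\lambda^2/4$. Let $\eta$ be the smallest value of $1-X_1$, let $\tau$ be the largest value of $X_d$, and put $\theta=d\eta/(d-1)\in[0,1]$. Since $\tau\le1/3$, Lemma 4 gives $\eta\ge\tau/\sqrt2\ge2\tau^2$.

Because $X_2\ge(1-X_1)/(d-1)$, we have $0\le Y_1=X_1-X_2\le1-\theta$. Also $1-d\tau\le Y_{d-1}=1-dX_d\le1$. The terms $k=1$ and $k=d-1$ in Eq. (17) therefore sum to at most

$$\frac18\Big[(1-\theta)^2+\frac{2d\,\tau^2}{d-1}\Big]\le\frac18\big[(1-\theta)^2+\theta\big]\le\frac18.$$

Using $\operatorname{Var}Y_k\le1/4$ for the remaining terms, the whole sum is at most

$$\frac14\sum_{k=1}^{d-2}\frac1{k(k+1)}=\frac{d-2}{4(d-1)}.$$

This proves the first bound.

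For equality, mix $|1\rangle$ with the uniform superposition of the other $d-1$ levels, using equal weights. By Proposition 2 the gap is $\frac18\|u_1-u_{d-1}\|^2=(d-2)/[8(d-1)]$.

For the second bound, note that $L(x)=(1-x_1)/2$ on probability vectors in $W$, and $f(x)\le(1-x_1^2)/2\le2L(x)$. As in Eq. (13), every decomposition satisfies $\mathcal C_P^{DM}(\rho)\le2L(y)\le2\sum_af(\phi_a)$.

Finally, mix $|1\rangle$ and $(|2\rangle+|3\rangle)/\sqrt2$ with weights $1-t$ and $t$. Proposition 2 gives $\mathcal C_P^{DM}=t/2-t^2/4$ and $\mathcal C^{DM}_{conv.roof}=t/4$. Their ratio $2-t$ tends to 2 as $t\to0$. ∎

### C. Bipartite entanglement

Consider $\mathbb C^m\otimes\mathbb C^n$ with $2\le m\le n$. Let $f$ satisfy Conditions 1–3 in dimension $m$, and apply it to the vector of squared Schmidt coefficients. Let $E_P(\rho)$ be the infimum of $f$ over the pure states convertible into $\rho$ by local operations and classical communication [9–11].

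By the Jonathan–Plenio theorem [21], Eq. (2) holds for $E_P$ with ordered Schmidt vectors in place of $\mu^\downarrow$ (Theorem 2 of Ref. [10]).

***Theorem 4.*** If $(m,n)\ne(2,2)$, then $E_P$ is convex if and only if $f$ is order-linear. In all dimensions, $E_P$ exceeds the convex roof by at most $\Delta_m(f)$. This bound is sharp when $n\ge m(m+1)/2$.

*Proof of Theorem 4.* For order-linear $f$, Eq. (2) shows that $E_P$ is the convex roof. The upper bound follows from Eq. (13) without change.

Let $m\ge3$. The isometry $|j\rangle\mapsto|jj\rangle$ maps the decompositions of an $m$-level state bijectively onto those of its image, and it turns coherence vectors into Schmidt vectors. Convexity of $E_P$ thus implies convexity of $\mathcal C_P$, and Theorem 1 applies.

Next, Proposition 2 remains valid for pure states $\psi_i$ whose reduced states on the second system have orthogonal supports. Indeed, the first reduced state of $\sum_i\gamma_i\psi_i$ is then the combination of those of the $\psi_i$ with weights $|\gamma_i|^2$. A symmetric concave function of the spectrum is concave on density matrices [22], so the same proof applies.

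If $n\ge m(m+1)/2$, there is room for such states with Schmidt vectors $u_1,\dots,u_m$. Their mixtures give the gap $f(x)-L(x)$ for every probability vector $x\in W$. This proves sharpness.

The remaining case of the criterion is $m=2$, $n\ge3$, which satisfies $n\ge m(m+1)/2$. A convex $E_P$ equals the convex roof, so it forces $\Delta_2(f)=0$. Then $f$ is order-linear. ∎

The exception is real. For two qubits, the concurrence $2\sqrt{x_1x_2}$ is not order-linear, yet its $E_P$ equals the convex roof [10].

## V. DISCUSSION AND CONCLUSIONS

We have classified the convex members of the class $\mathcal C_P$. For $d\ge3$ they are generated exactly by the non-negative combinations of the $d-1$ tail sums $T_k$, and each is given by the semidefinite program (5). Together with the qubit result of Ref. [8], this settles the question in every finite dimension. Since $\mathcal C_P$ is the largest monotone extension of a PSCM [8], the theorem also identifies when the convex roof is that largest extension.

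The two PSCMs of Ref. [12] fall on opposite sides of the criterion. The diagonal difference gives a coherence measure in all dimensions. The diagonal multiplication gives one only for $d=2$, and Theorem 3 provides its sharp additive and multiplicative gaps in every higher dimension. For the entropy the gap is unbounded, but it grows only as $\ln\ln d$.

Two questions remain open here. For a general PSCM in fixed dimension, we have the bounds (11) but no exact formula for $\Gamma_d$. Also, applying $f$ to the majorization supremum of $K(\rho)$ gives a different monotone [13], and our proof does not decide when that monotone is convex.

[1] T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. 113, 140401 (2014).

[2] A. Streltsov, G. Adesso, and M. B. Plenio, Rev. Mod. Phys. 89, 041003 (2017).

[3] E. Chitambar and G. Gour, Rev. Mod. Phys. 91, 025001 (2019).

[4] S. Du, Z. Bai, and X. Qi, Quantum Inf. Comput. 15, 1307 (2015).

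[5] H. Zhu, Z. Ma, Z. Cao, S.-M. Fei, and V. Vedral, Phys. Rev. A 96, 032316 (2017).

[6] X. Yuan, H. Zhou, Z. Cao, and X. Ma, Phys. Rev. A 92, 022124 (2015).

[7] A. Winter and D. Yang, Phys. Rev. Lett. 116, 120404 (2016).

[8] D.-h. Yu, L.-q. Zhang, and C.-s. Yu, Phys. Rev. A 101, 062114 (2020); arXiv:2002.04330.

[9] G. Gour and M. Tomamichel, arXiv:2006.12408 (2020).

[10] X. Shi and L. Chen, arXiv:2007.13164 (2020).

[11] D.-h. Yu and C.-s. Yu, arXiv:2109.02888 (2021).

[12] M. Hazra and D. Goswami, arXiv:2403.07146 (2024).

[13] G. M. Bosyk, M. Losada, C. Massri, H. Freytes, and G. Sergioli, arXiv:2009.09483 (2020).

[14] S. Du, Z. Bai, and X. Qi, Phys. Rev. A 100, 032313 (2019).

[15] G. Vidal, Phys. Rev. Lett. 83, 1046 (1999).

[16] W. Chen, Y. Cao, H. Wang, and Y. Feng, arXiv:1410.5180 (2014).

[17] E. P. Hanson, V. Katariya, N. Datta, and M. M. Wilde, arXiv:2001.03598 (2020).

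[18] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, Princeton, 1970).

[19] B. Ya. Ryabko, Probl. Inf. Transm. 15, 134 (1979).

[20] A. Uhlmann, Entropy 12, 1799 (2010).

[21] D. Jonathan and M. B. Plenio, Phys. Rev. Lett. 83, 1455 (1999).

[22] G. Vidal, J. Mod. Opt. 47, 355 (2000).
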